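\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Iab}{\mathcal{I}_{\mathrm{ab}}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\tr}[2]{\langle #1 \,|\, #2 \rangle}

\begin{document}

\title[The second lower central quotient of the Torelli group]
{A short computation of the second lower central quotient of the Torelli group}
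\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\calI$ be the Torelli group of a surface of genus $g\geq 3$ with one boundary component. Faes, Massuyeau and Sato proved that $\Gamma_2\calI/\Gamma_3\calI$ has no torsion and identified it with an explicit lattice. We give a short proof of their theorem for all $g\geq 3$. Using only the commutation of disjoint bounding pair maps, we show that this group can be generated by as many elements as its rank.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a compact connected oriented surface $\Sigma$ of genus $g\geq 3$ with one boundary component. Write $H:=H_1(\Sigma;\Z)$, and let $\omega$ be the intersection form. The \emph{Torelli group} $\calI$ consists of the mapping classes of $\Sigma$, relative to the boundary, that induce the identity on $H$. The twists about separating curves generate the \emph{Johnson subgroup} $\calK\subset\calI$. We study the lower central series, given by $\Gamma_1\calI=\calI$ and $\Gamma_{k+1}\calI=[\calI,\Gamma_k\calI]$.

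The first quotient $\Iab=\calI/\Gamma_2\calI$ was computed by Johnson \cite{Jo80a,Jo85a,Jo85b}. His homomorphism $\tau_1:\calI\to\Lambda^3H$ is onto with kernel $\calK$, and $\calK/\Gamma_2\calI$ is a non-trivial elementary abelian $2$-group. The second quotient was first understood over $\Q$. Morita \cite{Mo89,Mo91} detected it by the second Johnson homomorphism and the Casson invariant, and Hain \cite{Ha97} proved that rationally there is nothing more; see also \cite{HS00,HM09}.

The integral problem was solved by Faes, Massuyeau and Sato \cite{FMS} in two steps. The first one says that the torsion of $\Iab$ contributes nothing in degree two.

\begin{thA}
For $g\geq 3$, the subgroups $[\calI,\calK]$ and $\Gamma_3\calI$ coincide.
\end{thA}

The commutator therefore defines a surjective homomorphism
$$
J:\Lambda^2(\Lambda^3H)\longrightarrow \Gamma_2\calI/\Gamma_3\calI,
\qquad \tau_1(f)\wedge\tau_1(h)\longmapsto [f,h].
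$$
The second step, which is the main one, compares $R_2:=\ker J$ with the kernel of an explicit linear map $B$ to a rational vector space. We recall $B$ in \S\ref{sub:B}. Let $N\subset\Lambda^2(\Lambda^3H)$ be the subgroup generated by the elements $\tau_1(f)\wedge\tau_1(h)$, where $f$ and $h$ are bounding pair maps whose curves are disjoint.

\begin{thB}
For $g\geq 3$, we have
$$R_2=\ker(B)\cap\Lambda^2(\Lambda^3H)=N.$$
Hence $\Gamma_2\calI/\Gamma_3\calI$ is isomorphic to the lattice $B\big(\Lambda^2(\Lambda^3H)\big)$. It is free abelian of rank
$$r:=\tfrac13\,g^2(4g^2-1)+1.$$
\end{thB}

The first equality is Theorem~B of \cite{FMS}, and the second one is a by-product of our argument. We know of no proof of these theorems other than that of \cite{FMS}; later papers such as \cite{FR26,Ya26} quote them. There, Theorem~A is reduced to two commutators, which are handled by pushing subsurfaces and by the homology of unit tangent bundles. For Theorem~B, the kernel of $B$ is shown to be generated by $26$ elements under a finite group. These elements are then checked to be relations, one of them by the topological IHX relation of Gervais and Habegger \cite{GH02}.

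In Section~\ref{sec:A} we prove Theorem~A by showing directly that a genus-one separating twist is central modulo $\Gamma_3\calI$. In Section~\ref{sec:B} we prove Theorem~B without ever looking for generators of $\ker B$. Instead we show that $\Lambda^2(\Lambda^3H)/N$ is generated by $r$ elements, while $B$ has rank $r$. The count needs only two kinds of relations: the ``cube relations'' of Lemma~\ref{lem:cube}, all obtained by one induction, and the identity \eqref{eq:Omega}, which replaces the topological IHX relation. Section~\ref{sec:lattice} recovers the description of the lattice by congruences. The applications to $\calI/\Gamma_3\calI$ and to homology cylinders are derived from Theorems~A and~B in \cite[\S4]{FMS}, and we do not repeat them.

Besides the change-of-coordinates principle, the two proofs rely only on Johnson's computation of $\Iab$ and on two commutator formulas of Morita. These are stated in \S\ref{sub:Johnson} and \S\ref{sub:B}. No result of \cite{FMS} is used, but several ideas have a history.
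\begin{itemize}
\item Obtaining quadratic relations from commuting elements goes back to Hain \cite[\S10]{Ha97}. A rational relation of the form \eqref{eq:Omega} appears in the work of Habegger and Sorger \cite{HS00}; see also \cite{HM09}.
\item Sorting brackets by their number of contractions is taken from \cite{FMS}. Their elements $\mathsf D$ and $\mathsf S$ are the cube relations for $k=1$ and $k=2$, and our induction extends the substitution by which they treat $\mathsf D$.
\item The alternating sums in the cube relations are the classical generators of null designs \cite{GJ73}, and \S\ref{sub:rank} contains the usual proof that inclusion matrices have full rank \cite{Go66}.
\item Lemma~\ref{lem:commute} transfers a commutation property from some separating twists to another one. Yang \cite[\S5]{Ya26} makes a similar transfer, by a lantern relation, in a different quotient of $\calI$ and for $g\geq5$.
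\end{itemize}

\medskip
\noindent\textbf{Conventions.}
Curves are simple and closed, and $\langle\cdots\rangle$ denotes a span over $\Z$. A sublattice $V\subset H$ is \emph{symplectic} if $\omega$ is unimodular on it, and it is a \emph{plane} if moreover it has rank $2$. If $(u_i,v_i)_i$ is a symplectic basis of $V$, we put $\Omega_V:=\sum_i u_i\wedge v_i$. We abbreviate $\Omega_H$ to $\Omega$.

Given a symplectic basis $S=\{a_1,b_1,\dots,a_g,b_g\}$ of $H$, we call its elements \emph{letters}, we call $\{a_i,b_i\}$ the $i$-th \emph{handle}, and we put $\Omega_i:=a_i\wedge b_i$. The \emph{partner} $\wt s$ of a letter $s$ is the other letter of its handle. We also set $a_i^*:=b_i$ and $b_i^*:=-a_i$. Thus $\omega(s,t^*)=\delta_{s,t}$ for all letters $s,t$, and $s\wedge s^*=\Omega_i$ when $s$ is in the $i$-th handle.

\section{Proof of Theorem A}\label{sec:A}

\subsection{Bounding pairs and the abelianization}\label{sub:Johnson}

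A subsurface with one boundary component \emph{carries} the symplectic sublattice given by its first homology. Every symplectic basis of $H$ is represented by a standard system of curves, because the mapping class group surjects onto $\Sp(H)$; see \cite[Chapter 6]{FM12}. The same holds in a subsurface with one boundary component. So orthogonal symplectic sublattices are carried by disjoint subsurfaces, inside which every plane is carried by a one-holed torus and every primitive vector is the class of a curve.

A \emph{bounding pair map}, or \emph{BP map}, is a product $T_\gamma T_\delta^{-1}$ of opposite twists about two disjoint non-separating curves that cobound a subsurface. The homology of this subsurface has image $\Z x\oplus V$ in $H$, where $x=\pm[\gamma]$ and $V$ is symplectic. We then say that the BP map has \emph{type} $(x,V)$. We use the following construction.
\begin{itemize}
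\item[$(*)$] Let $F\subset\Sigma$ be a connected subsurface. Suppose that its interior contains a one-holed torus $T$ carrying $U$, and a curve $\gamma$ disjoint from $T$ with $[\gamma]\neq0$. Join $T$ to $\gamma$ by an arc in $F$. The boundary of a regular neighborhood of the union defines a BP map of type $([\gamma],U)$, whose curves lie in $F\setminus T$.
\end{itemize}

Let $\calB_k$ be the $\Z/2$-vector space of polynomial functions of degree at most $k$ on the set of quadratic refinements of $\omega$ mod $2$. Evaluation at $x\in H$ is an element $\ol x\in\calB_1$, and
\begin{equation}\label{eq:quad}
\ol{x+y}=\ol x+\ol y+\omega(x,y).
\end{equation}
For any symplectic basis of $H$, the space $\calB_2$ is spanned by the monomials $1$, $\ol s$ and $\ol s\,\ol t$, where $s,t$ are distinct letters. For a symplectic sublattice $V$ with symplectic basis $(u_i,v_i)_i$, put $q_V:=\sum_i\ol{u_i}\,\ol{v_i}$. Let $\beta:\calI\to\calB_3$ be the Birman--Craggs--Johnson homomorphism. We need the following results of Johnson \cite{Jo80a,Jo80b,Jo85a,Jo85b}.
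\begin{itemize}
\item The map $(\tau_1,\beta)$ embeds $\Iab$ in $\Lambda^3H\times\calB_3$. It sends $\calK/\Gamma_2\calI$ onto $\{0\}\times\calB_2$, which we identify with $\calB_2$.
\item The twist about the boundary of a subsurface carrying $V$ has class $q_V$.
\item A BP map of type $(x,V)$, or its inverse, has class
$$e(x,V):=\big(x\wedge\Omega_V,\ (\ol x+1)\,q_V\big).$$
\end{itemize}

We also record an elementary fact.

\begin{lemma}\label{lem:span}
Let $W$ be a symplectic sublattice. Then $\Lambda^2W$ is generated by the $\Omega_U$, where $U\subset W$ is a plane. The group $\Lambda^3W$ is generated by the $y\wedge\Omega_U$, where in addition $y\in W$ is primitive and orthogonal to $U$.
\end{lemma}

\begin{proof}
Take a symplectic basis of $W$. If the letters $s,t$ lie in different handles, then $s\wedge t=s\wedge(s^*+t)-s\wedge s^*$, and both $\langle s,s^*+t\rangle$ and $\langle s,s^*\rangle$ are planes. This gives the first assertion. A product of three distinct letters either contains a handle, or is obtained by wedging such an $s\wedge t$ with a letter from a third handle. This gives the second one.
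\end{proof}

\subsection{The centralizer of a genus-one twist}

The commutator induces a bilinear map $[-,-]:\Iab\times\Iab\to\Gamma_2\calI/\Gamma_3\calI$. Fix a plane $V$, put $W:=V^\perp$, and let $Z\subset\Iab$ be the kernel of $[q_V,-]$.

\begin{lemma}\label{lem:commute}
Let $U\subset W$ be a plane. Then $Z$ contains
\begin{itemize}
\item[(i)] $q_V$ and $q_U$;
\item[(ii)] $e(y,V)$ for primitive $y\in W$, and $e(y,U)$ for primitive $y\in W\cap U^\perp$;
\item[(iii)] $e(v,U)$ for primitive $v\in V$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose disjoint one-holed tori $T$ and $T'$ carrying $V$ and $U$. The classes in (i) and (ii) are represented by twists and BP maps whose curves avoid $\partial T$; for (ii), use $(*)$. So they belong to $Z$.

For (iii), let $F$ be a genus-two subsurface with one boundary component that contains $T\cup T'$. Apply $(*)$ in $F$ to the torus $T'$ and to a curve of class $v$ in $T$. The resulting BP map commutes with the twists about $\partial F$ and $\partial T'$. Hence $e(v,U)$ has zero bracket with $q_V+q_U$ and with $q_U$, and so with $q_V$.
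\end{proof}

\begin{lemma}\label{lem:central}
We have $Z=\Iab$.
\end{lemma}

\begin{proof}
Since $\Lambda^3H=\Lambda^3W\oplus(W\wedge\Omega_V)\oplus(V\wedge\Lambda^2W)$, Lemmas~\ref{lem:span} and~\ref{lem:commute} give $\tau_1(Z)=\Lambda^3H$. It remains to show that $\calB_2\subset Z$.

Let $y\in W$ be primitive. As $g\geq3$, we can extend it to a symplectic basis $(y,y',z,z',\dots)$ of $W$. For $w\in\langle z,z'\rangle$, the plane $U(w):=\langle y,y'+w\rangle$ satisfies
$$\Omega_{U(w)}=y\wedge(y'+w),\qquad q_{U(w)}=\ol y\,(\ol{y'}+\ol w).$$
Form the sum over $w=0,\ z,\ z',\ z+z'$ with signs $+,-,-,+$. The bivectors add up to $0$. By \eqref{eq:quad}, the functions $q_{U(w)}$ add up to $\ol y$. Thus the classes $e(v,U(w))$ add up to $(0,(\ol v+1)\ol y)$. By Lemma~\ref{lem:commute}, we get
$$\ol y\in Z\quad\text{and}\quad\ol v\,\ol y\in Z\qquad\text{for all primitive } v\in V,\ y\in W.$$
The identity $\ol y+\ol{y'}+\ol{y+y'}=1$ then gives $1\in Z$ and $\ol v\in Z$. Finally, $Z$ contains $q_V$, as well as $q_{U(0)}=\ol y\,\ol{y'}$ and $q_{U(0)}+q_{U(z)}=\ol y\,\ol z$. For a symplectic basis adapted to $V\oplus W$, this accounts for all the monomials spanning $\calB_2$.
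\end{proof}

The group $\calK/\Gamma_2\calI$ is generated by the classes of separating twists, and each of these is a sum of classes $q_V$ with $V$ a plane. So Lemma~\ref{lem:central} gives $[\calI,\calK]\subset\Gamma_3\calI$. The opposite inclusion holds because $\Gamma_2\calI\subset\calK$. This proves Theorem~A.

\section{Proof of Theorem B}\label{sec:B}

\subsection{The map $B$}\label{sub:B}

Put $H^\Q:=H\otimes\Q$ and $D:=S^2(\Lambda^2H^\Q)/\Lambda^4H^\Q$. Here $\Lambda^4H^\Q$ is embedded as the span of the elements
\begin{equation}\label{eq:IHX}
(x\wedge y)\cdot(z\wedge t)+(x\wedge z)\cdot(t\wedge y)+(x\wedge t)\cdot(y\wedge z).
\end{equation}
With $n=\binom{2g}{2}$, we have $\dim D=\binom{n+1}{2}-\binom{2g}{4}=r-1$. For $u=x_1\wedge x_2\wedge x_3$ and $v=y_1\wedge y_2\wedge y_3$, with indices read modulo $3$, set
\begin{align*}
B^{(0)}(u\wedge v)&:=\sum_{i,j}\omega(x_i,y_j)\,(x_{i+1}\wedge x_{i+2})\cdot(y_{j+1}\wedge y_{j+2}),\\
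\Delta(u\wedge v)&:=\det\big(\omega(x_i,y_j)\big)_{i,j},\\
\ct(u)&:=\sum_i\omega(x_{i+1},x_{i+2})\,x_i.
\end{align*}
The map in Theorem~B is
$$B:=\big(B^{(0)},-\tfrac14\Delta\big):\Lambda^2(\Lambda^3H^\Q)\longrightarrow D\oplus\Q.$$

We use two homomorphisms on $\calK$: the second Johnson homomorphism $\tau_2:\calK\to D$, and Morita's core of the Casson invariant $d:\calK\to\Z$. We normalize them as in \cite[\S3.1]{FMS}. Morita proved that, for $f,h\in\calI$ with $\tau_1(f)=u$ and $\tau_1(h)=v$,
\begin{equation}\label{eq:Morita}
\tau_2([f,h])=B^{(0)}(u\wedge v),\qquad d([f,h])=8\,\omega\big(\ct(u),\ct(v)\big).
\end{equation}
See \cite{Mo91,Mo93} for the first formula and \cite[Prop.~5.1]{Mo89} for the second one. In particular, $\tau_2$ and $d$ vanish on $\Gamma_3\calI$.

The linear form
$$\lambda\big((x\wedge y)\cdot(z\wedge t)\big):=2\,\omega(x,y)\omega(z,t)+\omega(x,z)\omega(y,t)-\omega(x,t)\omega(y,z)$$
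vanishes on \eqref{eq:IHX}, so it is defined on $D$. Expanding the determinant along each of its three rows gives
$$\lambda\big(B^{(0)}(u\wedge v)\big)=2\,\omega\big(\ct(u),\ct(v)\big)+3\Delta(u\wedge v).$$
So, with $d'':=\frac1{48}(d-4\,\lambda\circ\tau_2)$, the formulas \eqref{eq:Morita} become
\begin{equation}\label{eq:factor}
(\tau_2,d'')\circ J=B.
\end{equation}

\subsection{Reduction to a count}

Put $A:=\Lambda^2(\Lambda^3H)/N$. From now on, $[u,v]$ denotes the class of $u\wedge v$ in $A$, for $u,v\in\Lambda^3H$. Disjoint BP maps commute, so $N\subset R_2$. Together with \eqref{eq:factor}, this gives surjections
\begin{equation}\label{eq:chain}
A\twoheadrightarrow\Gamma_2\calI/\Gamma_3\calI\twoheadrightarrow B\big(\Lambda^2(\Lambda^3H)\big).
\end{equation}
In particular, $B$ is defined on $A$. We prove the following statements in \S\ref{sub:count} and \S\ref{sub:rank}.

\begin{proposition}\label{prop:count}
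The group $A$ can be generated by $r$ elements.
\end{proposition}

\begin{proposition}\label{prop:rank}
The group $B(A)$ spans $D\oplus\Q$, so it is free abelian of rank $r$.
\end{proposition}

A surjection $\Z^r\to\Z^r$ is injective. So these two propositions force both maps in \eqref{eq:chain} to be isomorphisms, which is Theorem~B.

\subsection{Relations in $A$}

The next lemma is the only place where we use the definition of $N$.

\begin{lemma}\label{lem:BP}
Let $x\in H$ be primitive, and let $V\subset x^\perp$ be a non-zero symplectic sublattice. If $Y$ is either $\Z x\oplus V$ or $(\Z x\oplus V)^\perp$, then $[x\wedge\Omega_V,\Lambda^3Y]=0$.
\end{lemma}

\begin{proof}
Write $H$ as an orthogonal sum $\langle x,x'\rangle\oplus V\oplus W$ with $\omega(x,x')=1$. Then $Y=\Z x\oplus V'$, where $V'$ is $V$ or $W$. A standard system of curves adapted to this decomposition provides a BP map $f$ of type $(x,V)$ whose curves cut $\Sigma$ into two pieces, containing subsurfaces that carry $V$ and $W$ respectively. Let $F$ be the piece corresponding to $V'$.

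By Lemma~\ref{lem:span}, the group $\Lambda^3Y=(x\wedge\Lambda^2V')\oplus\Lambda^3V'$ is generated by elements $y\wedge\Omega_U$. Here $U\subset V'$ is a plane, and either $y=x$ or $y$ is a primitive vector of $V'\cap U^\perp$. By $(*)$, each such element equals $\pm\tau_1(h)$ for a BP map $h$ whose curves lie in the interior of $F$. (When $y=x$, take for $\gamma$ a parallel copy of one of the curves of $f$.) Since $\tau_1(f)\wedge\tau_1(h)\in N$, the lemma follows.
\end{proof}

For $V=\langle x,x'\rangle^\perp$ we have $\Z x\oplus V=x^\perp$ and $x\wedge\Omega_V=x\wedge\Omega$. Therefore
\begin{equation}\label{eq:Omega}
[u,\,x\wedge\Omega]=0\qquad\text{for all primitive } x\in H\text{ and all } u\in\Lambda^3(x^\perp).
\end{equation}

\begin{lemma}\label{lem:orth}
Let $(x_1,x_2,x_3)$ be a basis of a direct summand $X$ of $H$, and assume that $\omega(x_i,x_j)\in\{0,\pm1\}$ for all $i,j$. Then $[x_1\wedge x_2\wedge x_3,\Lambda^3(X^\perp)]=0$.
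\end{lemma}

\begin{proof}
If some $\omega(x_i,x_j)$ is non-zero, then $X=\Z x\oplus V$ for a plane $V$ and a primitive $x\in V^\perp$. So $x_1\wedge x_2\wedge x_3=\pm x\wedge\Omega_V$, and Lemma~\ref{lem:BP} applies.

Otherwise, there is a symplectic basis with $x_i=a_i$ for $i\leq3$. The group $\Lambda^3(X^\perp)$ is generated by the products $v$ of three letters other than $b_1,b_2,b_3$. The bracket is alternating, so we may assume that $v$ omits one of $a_1,a_2,a_3$, say $a_3$. Write
$$a_1\wedge a_2\wedge a_3=a_1\wedge(a_2+b_3)\wedge a_3-a_1\wedge b_3\wedge a_3.$$
The letters of $v$ are orthogonal to all the factors on the right, so the first case applies to both terms.
\end{proof}

We now fix a symplectic basis $S$. A \emph{word} of length $m\geq 0$ is an exterior product of $m$ distinct letters. Two words $p,q$ are \emph{orthogonal} if no letter of $p$ is the partner of a letter of $q$.

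Let $0\leq k\leq3$, and let $p,q$ be orthogonal words of length $3-k$. Let $S_{p,q}$ be the set of letters that are neither letters of $p$ nor partners of letters of $q$. It has $2g-6+2k\geq2k$ elements. For a $k$-subset $C=\{c_1,\dots,c_k\}$ of $S_{p,q}$, put
$$F_{p,q}(C):=\big[\,p\wedge c_1\wedge\dots\wedge c_k\,,\ q\wedge c_1^*\wedge\dots\wedge c_k^*\,\big]\in A.$$
This does not depend on the order of the $c_i$, and we also write it $F_{p,q}(c_1,\dots,c_k)$.

\emph{These elements generate $A$.} Indeed, the bracket $[u,v]$ of two words of length $3$ equals some $\pm F_{p,q}(C)$, where $C$ consists of the letters of $u$ whose partners occur in $v$. Moreover, the identity $\wt c\otimes(\wt c)^*=-\,c^*\otimes c$ and the antisymmetry of the bracket give
\begin{equation}\label{eq:sym}
F_{q,p}(\wt C)=(-1)^{k+1}F_{p,q}(C).
\end{equation}

\begin{lemma}[Cube relations]\label{lem:cube}
Let $(c_1,c_1'),\dots,(c_k,c_k')$ be pairs formed from $2k$ distinct elements of $S_{p,q}$. Then
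$$\sum_C(-1)^{|C\cap\{c_1',\dots,c_k'\}|}\,F_{p,q}(C)=0,$$
where $C$ runs over the $2^k$ sets made of one letter from each pair.
\end{lemma}

\begin{proof}
For signs $\eta_i=\pm1$, put
$$x_i:=c_i+\eta_i\,c_i',\qquad y_i:=c_i^*-\eta_i\,(c_i')^*.$$
The letters of $p$ and the $x_i$ form a basis of a direct summand $X$ of rank $3$. The letters of $q$ and the $y_i$ lie in $X^\perp$. Two vectors of our basis of $X$ have intersection number $0$ or $\pm1$, unless they are $x_i$ and $x_j$ with $\{c_j,c_j'\}=\{\wt{c_i},\wt{c_i'}\}$. Since $k\leq3$, this exception occurs for at most one pair $\{i,j\}$, and we then choose $\eta_i\eta_j$ so that $\omega(x_i,x_j)=0$. By Lemma~\ref{lem:orth},
$$[\,p\wedge x_1\wedge\dots\wedge x_k\,,\ q\wedge y_1\wedge\dots\wedge y_k\,]=0.$$

For $k=0$ this is the assertion. For $k>0$, note that the left side depends linearly on each of the tensors
$$x_i\otimes y_i=\big(c_i\otimes c_i^*-c_i'\otimes(c_i')^*\big)+\eta_i\,c_i'\otimes c_i^*-\eta_i\,c_i\otimes(c_i')^*.$$
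Expand it accordingly into $3^k$ terms. Choosing the first summand for every $i$ gives the sum in the statement. In any other term, absorb into $p$ and $q$ the factors that come from a second or third summand. The enlarged words are still orthogonal. So this term is, up to sign, a sum of the same kind with a smaller $k$, and it vanishes by induction.
\end{proof}

For $k=0$, the lemma says that orthogonal words of length $3$ have zero bracket. For $k=1$, it says that
$$\tr pq:=F_{p,q}(c)$$
does not depend on $c\in S_{p,q}$. By \eqref{eq:sym}, we have $\tr pq=\tr qp$.

\subsection{Generators of $A$}\label{sub:count}

We prove Proposition~\ref{prop:count}. When $k=3$ the words $p,q$ are empty, and we omit them from the notation. Up to sign, the generators of $A$ with $k\geq1$ fall into three families:
\begin{itemize}
\item[(I)] the $\tr pq$ in which neither $p$ nor $q$ is one of the $\pm\Omega_i$;
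\item[(II)] the $F_{s,t}(c,d)$, where $s,t$ are letters with $t\neq\wt s$, and the $\tr{\Omega_m}{t\wedge s}$, where $s,t$ lie in two different handles other than the $m$-th;
\item[(III)] the $F(C)$ for $3$-subsets $C\subset S$, and the $\tr{\Omega_i}{\Omega_j}$ for $i\neq j$.
\end{itemize}
Whenever we apply \eqref{eq:Omega}, we expand $\Omega=\sum_l\Omega_l$ and discard the brackets of orthogonal words.

\subsubsection*{Family (I)}
No two of the four letters of $p$ and $q$ are partners. If the letters are $s,s,t,t$, or $s,s,t,t'$, then they determine $\tr pq$ up to sign. There are $4\binom g2$ choices of the first kind and $24\binom g3$ of the second kind.

Otherwise the letters $s_1,s_2,s_3,t$ lie in four different handles, which gives $16\binom g4$ choices. For each choice there are three elements $\tr pq$ up to sign. By \eqref{eq:Omega},
$$0=[s_1\wedge s_2\wedge s_3,\ t\wedge\Omega]=\sum_{i\in\Z/3}\tr{s_{i+1}\wedge s_{i+2}}{t\wedge s_i},$$
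so two of them suffice. Hence the span of (I) has a generating set of size
$$r_1:=4\tbinom g2+24\tbinom g3+32\tbinom g4.$$

\subsubsection*{Family (II)}
Again by \eqref{eq:Omega},
$$0=[s\wedge\Omega_m,\ t\wedge\Omega]=F_{s,t}(a_m,b_m)+\tr{\Omega_m}{t\wedge s}.$$
So only the $F_{s,t}(c,d)$ are needed. By \eqref{eq:sym}, it is enough to consider one ordering of $s$ and $t$.

Fix $c_0\in S_{s,t}$. For distinct $c,d\in S_{s,t}\setminus\{c_0\}$, put
$$f(c):=F_{s,t}(c,c_0),\qquad\kappa(c,d):=F_{s,t}(c,d)-f(c)-f(d).$$
The cube relation for the pairs $(c,c'),(d,c_0)$ reads $\kappa(c,d)=\kappa(c',d)$. As $\kappa(c,d)$ is symmetric, it is a constant $\kappa$. Thus the span of the $F_{s,t}(c,d)$ is generated by $\kappa$ and the $f(c)$, which makes $|S_{s,t}|=2g-2$ elements.

If $s=t$, we also have $F_{s,s}(a_m,b_m)=[s\wedge\Omega_m,s\wedge\Omega_m]=0$ for each of the $g-1$ handles not containing $s$. For the handle of $c_0$ this says that $f(\wt{c_0})=0$, and for the others it says that $f(b_m)=-f(a_m)-\kappa$. So $g-1$ generators remain.

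There are $4\binom g2$ unordered pairs $\{s,t\}$ of letters in different handles, and $2g$ choices with $s=t$. Hence the span of (II) has a generating set of size
$$r_2:=4\tbinom g2(2g-2)+2g(g-1).$$

\subsubsection*{Family (III)}
Put $S_0:=\{a_1,b_1,a_2,b_2\}$ and $S_1:=S\setminus S_0$. Let $A_n$ be the span of the $F(C)$ with $|C\cap S_1|\leq n$. Recall from \eqref{eq:sym} that $F(\wt C)=F(C)$.
\begin{itemize}
\item The involution $C\mapsto\wt C$ has two orbits on the $3$-subsets of $S_0$. So $A_0$ needs at most $2$ generators.

\item For $z\in S_1$, consider
\begin{align*}
&F(a_1,a_2,z)-F(a_1,b_2,z)-F(b_1,a_2,z)+F(b_1,b_2,z),\\
&F(a_1,b_1,z)-F(a_1,b_2,z)-F(b_1,a_2,z)+F(a_2,b_2,z).
\end{align*}
These two elements do not depend on $z$, by the cube relations for the pairs $(a_1,b_1),(a_2,b_2),(z,z')$ and $(a_1,a_2),(b_1,b_2),(z,z')$. With them, we can dispense with $F(b_1,b_2,z)$ and $F(a_2,b_2,z)$, which leaves four elements for each $z$. By the involution, only $z=a_3,\dots,a_g$ are needed. So $A_1/A_0$ needs at most $2+4(g-2)$ generators.

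\item Let $y,z\in S_1$ be distinct, and write $S_0=\{s,s',t,t'\}$ in any order. The cube relation for $(s,s'),(y,t),(z,t')$ gives $F(s,y,z)\equiv F(s',y,z)$ modulo $A_1$. So the class of $F(s,y,z)$ in $A_2/A_1$ depends only on the orbit of $\{y,z\}$ under the involution. There are $2\binom{g-2}2+(g-2)=(g-2)^2$ such orbits.

\item For distinct $x,y,z\in S_1$, the cube relation for $(x,a_1),(y,b_1),(z,a_2)$ gives $F(x,y,z)\in A_2$. So $A_3=A_2$.
\end{itemize}
Altogether, $A_3$ is generated by $4+4(g-2)+(g-2)^2=g^2$ elements.

It remains to treat the $\tr{\Omega_i}{\Omega_j}$. Let $i,j,m$ be distinct. By \eqref{eq:Omega}, the three brackets
$$[\Omega_i\wedge(a_j+a_m),\,(b_j-b_m)\wedge\Omega],\qquad[\Omega_i\wedge a_j,\,b_m\wedge\Omega],\qquad[\Omega_i\wedge a_m,\,b_j\wedge\Omega]$$
vanish. Hence the element
$$[\Omega_i\wedge a_j,\ b_j\wedge\Omega]=F(a_i,b_i,a_j)+\sum_{l\neq i,j}\tr{\Omega_i}{\Omega_l}$$
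does not change when $j$ is replaced by $m$. It follows that $\tr{\Omega_i}{\Omega_j}\equiv\tr{\Omega_i}{\Omega_m}$ modulo $A_3$. By symmetry, all the $\tr{\Omega_i}{\Omega_j}$ are congruent modulo $A_3$. Hence the span of (III) has a generating set of size
$$r_3:=g^2+1.$$

Finally, $r_1+r_2+r_3=\frac43g^4-\frac13g^2+1=r$. This proves Proposition~\ref{prop:count}.

\subsection{The rank of $B$}\label{sub:rank}

We prove Proposition~\ref{prop:rank}. Let $1\leq k\leq3$, and let $p,q$ be orthogonal words of length $3-k$. For a $(k-1)$-subset $P=\{c_1,\dots,c_{k-1}\}$ of $S_{p,q}$, put
$$w_{p,q}(P):=(p\wedge c_1\wedge\dots\wedge c_{k-1})\cdot(q\wedge c_1^*\wedge\dots\wedge c_{k-1}^*)\in D.$$
Every product of two words of length $2$ has this form up to sign, so these elements span $D$. The definitions give
\begin{equation}\label{eq:values}
B^{(0)}\big(F_{p,q}(C)\big)=\sum_{c\in C}w_{p,q}(C\setminus\{c\}),\qquad
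\Delta\big(F_{p,q}(C)\big)=\begin{cases}1&\text{if }k=3,\\0&\text{if }k<3.\end{cases}
\end{equation}

Fix $P$, and choose a set $E$ of size $2k-1$ with $P\subset E\subset S_{p,q}$. Let $\sigma_j$ be the sum of the $w_{p,q}(P')$ over the $(k-1)$-subsets $P'\subset E$ with $|P'\cap P|=j$, and put $\sigma_{-1}:=0$. For $0\leq j\leq k-1$, the sum of the $B^{(0)}(F_{p,q}(C))$ over the $k$-subsets $C\subset E$ with $|C\cap P|=j$ equals
$$(j+1)\,\sigma_j+(k-j)\,\sigma_{j-1}.$$
By induction on $j$, every $\sigma_j$ lies in the $\Q$-span of $B^{(0)}(A)$. Since $\sigma_{k-1}=w_{p,q}(P)$, this span is $D$.

To reach the summand $\Q$, consider
$$\zeta:=F(a_1,a_2,a_3)+F(b_1,a_2,a_3)+F(a_1,b_2,a_3)+F(a_1,a_2,b_3)-2\!\!\sum_{1\leq i<j\leq3}\!\!\tr{\Omega_i}{\Omega_j}.$$
We have $w(b_i,a_j)=w(a_i,b_j)$. Moreover, \eqref{eq:IHX} applied to $(a_i,b_i,a_j,b_j)$ gives $\Omega_i\cdot\Omega_j=w(a_i,a_j)+w(a_i,b_j)$ in $D$. So \eqref{eq:values} yields $B^{(0)}(\zeta)=0$ and $\Delta(\zeta)=4$, that is,
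\begin{equation}\label{eq:zeta}
B(\zeta)=(0,-1).
\end{equation}
This proves Proposition~\ref{prop:rank}, and completes the proof of Theorem~B.

\section{Description of the lattice}\label{sec:lattice}

We finish by recovering the equations for the lattice given in \cite[Theorem~4.2\,(i)]{FMS}. Let $D'\subset D$ be the subgroup generated by the $(x\wedge y)\cdot(z\wedge t)$ with $x,y,z,t\in H$. Define $\Tr:D'\to S^2(H/2H)$ by
$$\Tr\big((x\wedge y)\cdot(z\wedge t)\big):=\omega(x,z)\,yt+\omega(x,t)\,yz+\omega(y,z)\,xt+\omega(y,t)\,xz.$$
As in \cite{FMS}, we use here the theorem of Faes that $\tau_2(\Gamma_2\calI)=\ker\Tr$ \cite[Theorem~2.4]{Fa23}.

Let $\mu$ be the symmetric bilinear form on $H$ whose value on two letters is $1$ if they are partners and $0$ otherwise. The formula
$$\Theta\big((x\wedge y)\cdot(z\wedge t)\big):=\mu(x,t)\mu(y,z)-\mu(x,z)\mu(y,t)$$
vanishes on \eqref{eq:IHX}, and so defines a homomorphism $\Theta:D'\to\Z$.

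\begin{corollary}
For $g\geq3$, the map $(\tau_2,8d'')$ is an isomorphism from $\Gamma_2\calI/\Gamma_3\calI$ onto
$$\big\{(T,n)\in D'\oplus\Z\ :\ \Tr(T)=0,\ \ 2\Theta(T)+n\equiv0\bmod8\big\}.$$
\end{corollary}

\begin{proof}
By \eqref{eq:factor} and Theorem~B, the map is injective, and its image is that of $(B^{(0)},-2\Delta):A\to D'\oplus\Z$.

We check that $\Theta\circ B^{(0)}\equiv\Delta$ modulo $4$ on the generators $F_{p,q}(C)$, using \eqref{eq:values}. For $k<3$, both sides vanish. For $k=3$, write $C=\{c_1,c_2,c_3\}$ and $\varepsilon_i:=\mu(c_i,c_i^*)=\pm1$. Then the left side is $-(\varepsilon_1\varepsilon_2+\varepsilon_1\varepsilon_3+\varepsilon_2\varepsilon_3)$, which is $1$ or $-3$, while the right side is $1$.

Together with Faes's theorem, this shows that the image lies in the stated group and projects onto $\ker\Tr$. By \eqref{eq:zeta} it also contains $(0,8)$, so it is the whole group.
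\end{proof}

\end{document}
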